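\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\arabic*.,leftmargin=10mm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\an}{\mathrm{an}}
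\newcommand{\cts}{\mathrm{cts}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\aeq}{\stackrel{a}{=}}

\begin{document}
\title[The relative Hodge--Tate sequence via Banach resolutions]
{The relative Hodge--Tate spectral sequence\\ via Banach resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heuer's theorem that a smooth proper morphism of
reduced rigid spaces over a perfectoid extension of $\Q_p$ has a relative
Hodge--Tate spectral sequence, which consists of vector bundles and
degenerates. The necessary base-change theorem follows from a resolution by
orthonormalisable Banach modules and Gauss's lemma, and degeneration follows
from a count of ranks. The argument uses no flattening, no sousperfectoid
spaces, no v-topology and no resolution of singularities.
\end{abstract}
\maketitle

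\section{Introduction}
\subsection{The relative Hodge--Tate sequence}
For a smooth proper rigid space $X$ over a complete algebraically closed
extension $C$ of $\Q_p$, Hodge cohomology and $p$-adic \'etale cohomology are
linked by the Hodge--Tate spectral sequence
\begin{equation}\label{eq:absolute}
E_2^{ij}=H^i(X,\Omega^j_X)(-j)\Rightarrow H^{i+j}_\et(X,\Q_p)\otimes_{\Q_p}C.
\end{equation}
After work of Tate and Faltings, it was constructed in this generality by
Scholze \cite[Theorem~3.20]{Survey}. Bhatt--Morrow--Scholze \cite{BMS} proved
that it degenerates. Heuer \cite[Theorem~5.1]{Heuer} extended both statements
to families, and our purpose is to give a short proof of his result:

\begin{Theorem}[Theorem~\ref{t:main}]\label{t:intro}
Let $f:X\to S$ be a smooth proper morphism of reduced rigid spaces over a
perfectoid field $K|\Q_p$, and write $\nu:(S_\proet,\wh\O_S)\to(S_\an,\O_S)$
for the projection.
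\begin{enumerate}
\item On $S_\proet$ we have a first quadrant spectral sequence of
$\wh\O_S$-modules
\[
E_2^{ij}=\nu^*R^if_*\Omega^j_{X|S}\{-j\}\Rightarrow
(R^{i+j}f_{\proet*}\wh\Z_p)\otimes_{\wh\Z_p}\wh\O_S .
\]
\item Each $R^if_*\Omega^j_{X|S}$ is a vector bundle on $S_\an$, and the
abutment is a vector bundle on $S_\proet$.
\item The sequence degenerates at $E_2$.
\item It is natural in $f$ and commutes with base-change.
\end{enumerate}
\end{Theorem}

As in \cite{Heuer}, we obtain on the way that the Hodge numbers of the fibres
are locally constant (Theorem~\ref{t:hodge}). Reducedness is only needed to
show that the $R^if_*\Omega^j_{X|S}$ are locally free.

Beyond the foundations of perfectoid spaces and the pro-\'etale site, we quote
four results: Kiehl's finiteness theorem, the Primitive Comparison Theorem
modulo $p$, local constancy of $R^nf_{\et*}\F_p$, and the degeneration of
\eqref{eq:absolute}. They are stated in Theorem~\ref{t:inputs}, and all four
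are also inputs of the original proof. We use no result of \cite{Heuer} or of
its precursor \cite{Moduli}.

\subsection{Previous results}
Several cases of Theorem~\ref{t:intro} predate \cite{Heuer}:
\begin{enumerate}
\item Hyodo \cite{Hyodo} treated abelian varieties over discretely valued
fields with imperfect residue field.
\item Caraiani--Scholze \cite[\S2.2]{CS} treated families with smooth base
that are defined over a discretely valued field with perfect residue field.
\item Abbes--Gros \cite{AG} treated projective families of varieties over such
fields, using the relative Faltings topos.
\item Gaisin--Koshikawa \cite[\S7.1]{GK} treated families with a smooth formal
model, using relative $A_{\inf}$-cohomology.
\end{enumerate}
Heuer's is the only proof of the general case that we know of. We keep his
definition of the spectral sequence as a sheafified Leray sequence, and his
adaptation of Deligne's semicontinuity argument
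\cite[Th\'eor\`eme~5.5]{Deligne}. The differences are as follows.

\subsection{Degeneration}
In \cite{Heuer}, degeneration is proved for smooth $S$ by comparison with the
spectral sequences of the fibres. The general case is then deduced from a
v-cover by a smooth space, which comes from resolution of singularities. We
instead evaluate the sequence on a perfectoid ring $R$. The $E_2$-page and the
abutment turn out to be finite projective $R$-modules of the same total rank.
As $R$ is reduced, this forces all differentials to vanish.

\subsection{Cohomology and base-change}
The main difficulty is to identify the $E_2$-page. For $S=\Spa(A,A^+)$, one
has to compute the cohomology of $\check C^\bullet\hotimes_AR$, where
$\check C^\bullet$ is a \v Cech complex of $\Omega^j_{X|S}$ and $R$ is a
perfectoid $A$-algebra. The functor $-\hotimes_AR$ is not exact. Heuer controls
it by means of formal models, Raynaud--Gruson flattening, the finiteness
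theorem for formal schemes, and results on commuting cohomology with
completion. For affinoid $R$, an earlier base-change theorem of Daylies
\cite{Daylies} relies on Ducros's d\'evissages. Both authors also treat
non-smooth morphisms, which Theorem~\ref{t:intro} does not require.

We resolve $R$ by orthonormalisable Banach $A$-modules, for which the completed
tensor product is exact. It then suffices to see that this resolution stays
exact after tensoring with a chart of $X$. The only non-formal case is that of
a localisation $B\langle z\rangle/(z-b)$ or $B\langle z\rangle/(1-bz)$, where
it comes down to Gauss's lemma. Such two-term presentations are a known tool:
our Lemma~\ref{l:gauss} follows Ben-Bassat--Kremnizer \cite[Lemma~5.13]{BK} in
the affinoid case and Kedlaya--Liu \cite[\S2.8]{KL} in the uniform case. The
argument is an elementary counterpart of the approach by analytic geometry that
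is suggested in \cite[Remark~3.4]{Heuer}.

The same exactness statement transports Tate's acyclicity theorem to a
perfectoid base. We therefore need no sheafiness or acyclicity results for
sousperfectoid spaces. To keep the proof self-contained, we also reprove the
case of \cite[Proposition~2.9]{Moduli} that we use (Lemma~\ref{l:local}). For
this we combine the toric computation of Faltings and Scholze
\cite[Lemma~5.5]{Sch13} with the Bockstein construction of Bhatt--Scholze
\cite[Construction~4.9]{BS}.

\section{Setup and recollections}
Throughout, $K$ is a perfectoid field over $\Q_p$ with completed algebraic
closure $C$. Rigid spaces over $K$ are adic spaces locally of finite type over
$\Spa(K,K^+)$, for a fixed ring of integral elements $K^+$. We write $S(C)$ for
the set of $\Spa(C,\O_C)$-points of $S$. Almost mathematics refers to the
topologically nilpotent elements of $K$. Let $\xi$ generate the kernel of
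$\theta:W(K^{+\flat})\to K^+$. Then $\{j\}$ denotes the twist by the $j$-th
tensor power of the $K$-line $((\xi)/(\xi^2))[\frac1p]$.

We work on the pro-\'etale site of \cite{Sch13} and use the following
properties freely.
\begin{itemize}[leftmargin=10mm]
\item The cohomology of an \'etale sheaf on a qcqs object
$\varprojlim T_\alpha$ is the colimit of its cohomology on the $T_\alpha$.
Higher direct images of \'etale sheaves along qcqs morphisms commute with
pullback to the pro-\'etale site \cite[Lemma~3.16, Corollary~3.17]{Sch13}.
\item Affinoid perfectoid objects $T$ form a basis, and
$R\Gamma(T,\wh\O^+)\aeq\wh\O^+(T)$ for these
\cite[Proposition~4.8, Lemma~4.10]{Sch13}.
\item The sheaves $\wh\O^+$ and $\wh\Z_p=\varprojlim\Z/p^k$ are
$p$-torsionfree, with reductions $\O^+/p^k$ and $\Z/p^k$. We have
$\wh\O^+\aeq R\varprojlim\O^+/p^k$ by the previous point, and
$\wh\Z_p=R\varprojlim\Z/p^k$ \cite[Lemma~4.2, Proposition~8.2]{Sch13}.
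\item A connected affinoid $S$ is a $K(\pi,1)$ for $p$-torsion coefficients
\cite[Theorem~4.9]{Sch13}. Thus its universal pro-finite-\'etale cover
$\wt S\in S_\proet$ satisfies $R\Gamma(\wt S,\F_p)=\F_p$.
\end{itemize}

\begin{Theorem}\label{t:inputs}
Let $f:X\to S$ be a smooth proper morphism of rigid spaces over $K$, and let
$s\in S(C)$ be a point with fibre $X_s$.
\begin{enumerate}
\item \textup{\cite[Theorem~3.3]{Kiehl}} If $S=\Spa(A,A^+)$ and $F$ is coherent
on $X$, then $H^i(X,F)$ is a finite $A$-module, with associated sheaf
$R^if_*F$.
\item \textup{\cite[Theorem~5.1, Corollary~5.11]{Sch13}} The group
$\bigoplus_nH^n_\et(X_s,\F_p)$ is finite, and
$R^nf_{\et*}\F_p\otimes\O_S^+/p\to R^nf_{\et*}(\O_X^+/p)$ is an almost
isomorphism.
\item \textup{\cite[Theorem~10.5.1]{SW}} The sheaf $R^nf_{\et*}\F_p$ is a local
system. Its stalk at $s$ is $H^n_\et(X_s,\F_p)$ by
\textup{\cite[Proposition~2.6.1]{Huber}}.
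\item \textup{\cite[Theorem~1.7]{BMS}} We have
$\sum_{i+j=n}\dim_CH^i(X_s,\Omega^j_{X_s})=\dim_{\Q_p}H^n_\et(X_s,\Q_p)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In part 1, Kiehl's notion of properness agrees with Huber's by
\cite[\S4]{Temkin}, and $K^+$ is irrelevant because \v Cech complexes do not
depend on it.

Part 3 is stated for general bases in \cite[Corollary~1.2.5]{LRZ}. It also
follows formally from the case of $(C,\O_C)$ in \cite{SW}. Indeed, let $S$ be
affinoid. If $K^+=\O_K$, the sheaf commutes with base-change to $C$, as one
sees on stalks. A trivialisation over $C$ consists of an affinoid \'etale cover
and finitely many sections, so it descends to a finite extension of $K$. In
general, pullback along $\iota:\Spa(K,\O_K)\to\Spa(K,K^+)$ preserves strictly
local spaces. So on $X$ and on $S$, the functor $\iota_*$ is exact and
$\iota_*\F_p=\F_p$. Hence $R^nf_{\et*}\F_p$ is $\iota_*$ of a local system.
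This is a local system, since finite \'etale covers of $S$ depend only on
$\O(S)$.
\end{Remark}

\begin{Definition}
Let $S=\Spa(A,A^+)$ be an affinoid rigid space. An affinoid $U=\Spa(B,B^+)$
over $S$ is \emph{toric} if for some $d\geq0$ it has an $S$-morphism to the
torus $\Spa A\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$ that is a composition
of rational open immersions and finite \'etale maps. We call this morphism a
\emph{chart}, and we call $B$ a toric $A$-algebra.
\end{Definition}

In this case $\Omega^1_{B|A}:=\Omega^1_{U|S}(U)$ is free on the $dt_k/t_k$. If
$X\to S$ is smooth, the toric opens form a basis of $X$. This follows from
\cite[Corollary~1.6.10, Lemma~2.2.8]{Huber}, because a ball is isomorphic to a
rational subset of a torus.

\begin{Lemma}\label{l:cover}
If $X$ is qcqs and smooth over an affinoid $S$, then $X$ has a finite open
cover such that every intersection of one or more members is toric. We call
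this a \emph{toric cover}.
\end{Lemma}
\begin{proof}
Let $V$ be affinoid, $Z\subseteq V$ a quasi-compact open and $x\in V$. We claim
that $W\cap Z$ is rational for all small enough rational neighbourhoods $W$ of
$x$. Write $Z$ as a finite union of rational subsets $Z_k$. The intersection
$G$ of all $W$ is the set of generalisations of $x$, which is totally ordered
\cite[\S1.1]{Huber}. Hence $G\cap Z=G\cap Z_k$ for some $k$. By compactness of
the constructible topology, $Z\setminus Z_k$ is disjoint from all small $W$.
For these, $W\cap Z=W\cap Z_k$ is rational.

Now cover $X$ by toric opens $V_1,\dots,V_n$. For $m=1,\dots,n$ in turn, use
the claim to replace $V_m$ by a finite cover by rational subsets, each of which
meets every previously chosen open in a rational subset of $V_m$. We obtain a
cover $U_1,\dots,U_r$ such that $U_a\cap U_b$ is rational in $U_b$ for $a<b$.
Any intersection is then rational in its member of largest index.
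\end{proof}

\section{Cohomology and base-change}\label{s:bc}
In this section $S=\Spa(A,A^+)$ is an affinoid rigid space, and $R$ is a Banach
$A$-algebra that is either perfectoid or affinoid over a complete extension of
$K$. For a Banach $A$-module $N$ we set $N_R:=N\hotimes_AR$. Our goal is the
following.

\begin{Theorem}\label{t:bc}
Let $X\to S$ be smooth and proper, let $F$ be a vector bundle on $X$, and let
$\check C^\bullet$ be the alternating \v Cech complex of $F$ for a toric cover.
\begin{enumerate}
\item There is a bounded above complex $P^\bullet$ of finite free $A$-modules
and a map $P^\bullet\to\check C^\bullet$ such that
$P^\bullet\otimes_AR\to\check C^\bullet_R$ is a quasi-isomorphism for every
$R$.
\item If all $H^i(X,F)$ are projective, the natural maps
$H^i(X,F)\otimes_AR\to H^i(\check C_R^\bullet)$ are isomorphisms.
\end{enumerate}
\end{Theorem}
When $R$ is affinoid, $\check C^\bullet_R$ computes the cohomology of $F$ on
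the base-change of $X$ to $R$.

\subsection{Gauss's lemma}
Let $B$ be a toric $A$-algebra with a chart, and suppose that $R$ is
perfectoid. We set
\begin{equation}\label{eq:Binfty}
B_\infty:=B\hotimes_{A\langle t^{\pm1}\rangle}R\langle t^{\pm1/p^\infty}\rangle
=\wh{\bigoplus}_{m\in(\Z[1/p]\cap[0,1))^d}\,B_R\,t^m .
\end{equation}
This ring is obtained from $R\langle t^{\pm1/p^\infty}\rangle$ by rational
localisations and finite \'etale extensions, so it is perfectoid
\cite[Theorems~6.3 and~7.9]{Sch12}. It contains $B_R$ as a closed subring.

\begin{Lemma}\label{l:gauss}
Let $B$ be toric, let $b\in B$, and let $u=z-b$ or $u=1-bz$. For $R$ of either
type, multiplication by $u$ on $B_R\langle z\rangle$ is injective with closed
image.
\end{Lemma}
\begin{proof}
Let $R$ be perfectoid. Since $B_\infty$ is uniform, its topology, and hence
that of $B_R$, is defined by the supremum of its bounded multiplicative
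seminorms $|\cdot|_x$. By Gauss's lemma, the seminorms
$|\sum c_nz^n|_x:=\max_n|c_n|_x$ on $B_R\langle z\rangle$ are multiplicative.
As $|u|_x\geq1$, we get $\sup_x|ug|_x\geq\sup_x|g|_x$ for all $g$, which proves
the lemma in this case.

If $R$ is affinoid, so is $B_R\langle z\rangle$, and all its ideals are closed.
The element $1-bz$ is a unit in $B_R[[z]]$. If $(z-b)\sum c_nz^n=0$, then
$bc_0=0$ and $c_n=bc_{n+1}$, so every $c_n$ is killed by a power of $b$. As
$B_R$ is Noetherian, one power $b^e$ kills them all. Thus $c_n=b^ec_{n+e}=0$.
\end{proof}

\subsection{Exactness of base-change}
Call a Banach $A$-module \emph{toric} if it is a direct summand of a finite
direct sum of toric $A$-algebras. This includes finite projective modules over
$A$ or over any toric $A$-algebra.

\begin{Proposition}\label{p:exact}
If $L^\bullet$ is a bounded above exact complex of toric $A$-modules with
continuous differentials, then $L^\bullet_R$ is exact.
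\end{Proposition}
\begin{proof}
For a set $I$ and a Banach $A$-module $N$, let $c_0(I,N)=N\hotimes_Ac_0(I,A)$
be the module of families in $N$ that tend to zero. By the open mapping
theorem, $c_0(I,-)$ preserves exactness of complexes of Banach modules. Every
$N$ is a quotient of $c_0(I,A)$, with $I$ the unit ball of $N$. Applying this
to $R$ and to the successive kernels, we find an exact complex
\[
Q^\bullet=[\,\cdots\to c_0(I_2,A)\to c_0(I_1,A)\to R\to0\,].
\]

We claim that $N\hotimes_AQ^\bullet$ is exact for every toric module $N$. It
suffices to treat toric algebras, which we do by induction along a chart. For
the torus, the complex is $c_0(\Z^d,Q^\bullet)$, which is exact. Suppose that
the claim holds for $B$. It then holds for any finite \'etale $B$-algebra, as
this is a direct summand of some $B^n$. A rational subset
$\{|f_1|,\dots,|f_n|\leq|g|\neq0\}$ is obtained by first imposing
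$|p^{-k}g|\geq1$ for some large $k$, and then the conditions $|f_i/g|\leq1$ one
at a time. So it remains to treat $B'=B\langle z\rangle/(u)$ with $u$ as in
Lemma~\ref{l:gauss}. By that lemma, applied to $A$ and to $R$, the sequence
\[
0\to B\langle z\rangle\xrightarrow{\ u\ }B\langle z\rangle\to B'\to0
\]
is exact and stays exact under $-\hotimes_AR$. It also stays exact under
$-\hotimes_Ac_0(I,A)$. Tensoring with $Q^\bullet$ therefore gives a short exact
sequence of complexes. The first two are equal to
$c_0(\N,B\hotimes_AQ^\bullet)$, which is exact. Hence so is
$B'\hotimes_AQ^\bullet$, and the claim follows.

Consider the double complex $L^\bullet\hotimes_AQ^\bullet$, which has finitely
many terms in each total degree. By the claim, its total complex is exact. This
contains $L^\bullet_R$ as a subcomplex, and the quotient is exact because each
$L^\bullet\hotimes_Ac_0(I_k,A)=c_0(I_k,L^\bullet)$ is. Thus $L^\bullet_R$ is
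exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bc}]
The ring $A$ is Noetherian, and $\check C^\bullet$ is bounded with finitely
generated cohomology by Theorem~\ref{t:inputs}.1. So there is a
quasi-isomorphism $P^\bullet\to\check C^\bullet$ from a bounded above complex
of finite free modules. Proposition~\ref{p:exact}, applied to its cone, gives
part~1. For part~2, lift each $H^i(X,F)$ to the module of cocycles and argue in
the same way with the quasi-isomorphism
$\bigoplus_iH^i(X,F)[-i]\to\check C^\bullet$.
\end{proof}

\section{The Primitive Comparison Theorem in the limit}
Next we compute the abutment. For $T\in S_\proet$ we write
$X_T:=X\times_ST\in X_\proet$.

\begin{Theorem}\label{t:pct}
Let $f:X\to S$ be smooth and proper with $S$ a connected affinoid, and set
$V^n:=H^n(X_{\wt S},\wh\Z_p)$.
\begin{enumerate}
\item For every $s\in S(C)$ we have $V^n\cong H^n_\et(X_s,\Z_p)$.
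\item Over $\wt S$, the natural maps
$V^n\otimes_{\Z_p}\wh\Z_p\to R^nf_{\proet*}\wh\Z_p$ and
$V^n\otimes_{\Z_p}\wh\O_S\to R^nf_{\proet*}\wh\O_X$ are isomorphisms.
Consequently, the natural map
\[
(R^nf_{\proet*}\wh\Z_p)\otimes_{\wh\Z_p}\wh\O_S\to R^nf_{\proet*}\wh\O_X
\]
is an isomorphism of vector bundles on $S_\proet$.
\item For affinoid perfectoid $T$ over $\wt S$, we have
$H^n(X_T,\wh\O)=V^n\otimes_{\Z_p}\wh\O(T)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $M:=R\Gamma(X_{\wt S},\wh\Z_p)$. Its derived reductions are
$M/p^k=R\Gamma(X_{\wt S},\Z/p^k)$, and $M=R\varprojlim M/p^k$. By
Theorem~\ref{t:inputs}.3, the sheaves $R^nf_{\proet*}\F_p$ are constant on
$\wt S$. Since $R\Gamma(\wt S,\F_p)=\F_p$, the Leray sequence shows that
$H^n(M/p)=H^0(\wt S,R^nf_{\proet*}\F_p)$. Regarding $M/p$ as a constant
complex, we thus have
\begin{equation}\label{eq:modp}
M/p\xrightarrow{\ \sim\ }(Rf_{\proet*}\F_p)|_{\wt S}.
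\end{equation}
Lift $s$ to $\wt S$. The restriction maps
$H^n(M/p^k)\to H^n_\et(X_s,\Z/p^k)$ are bijective for $k=1$ by the above, hence
for all $k$ by the five lemma. These groups are finite, so part~1 follows in
the limit. Moreover, $M$ is a perfect complex of $\Z_p$-modules, because it is
derived $p$-complete and $\bigoplus_nH^n(M/p)$ is finite.

Over $\wt S$, adjunction gives maps
\[
M\otimes^L_{\Z_p}\wh\Z_p\to Rf_{\proet*}\wh\Z_p,\qquad
M\otimes^L_{\Z_p}\wh\O^+_S\to Rf_{\proet*}\wh\O^+_X .
\]
Modulo $p$, the first is the isomorphism \eqref{eq:modp}, and the second is an
almost isomorphism by \eqref{eq:modp} and Theorem~\ref{t:inputs}.2. By
induction, the same holds modulo $p^k$. Now $R\varprojlim_k$ commutes with
$Rf_{\proet*}$, and it commutes with $M\otimes^L-$ as $M$ is perfect. So the
first map is an isomorphism and the second is an almost isomorphism. Invert $p$
in the second, which commutes with $Rf_{\proet*}$ as $f$ is qcqs. Since
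$\wh\Z_p$ and $\wh\O_S$ are flat over $\Z_p$, passing to cohomology sheaves
gives part~2. Part~3 follows because $\wh\O_S$ is acyclic on $T$.
\end{proof}

\section{The relative Hodge--Tate sequence}
Let $f:X\to S$ be a smooth proper morphism of rigid spaces over $K$, and let
$T=\varprojlim T_\alpha\in S_\proet$. Open subsets of the topological space
$|X_T|=\varprojlim|X_{T_\alpha}|$ define subobjects of $X_T$ in the pro-\'etale
topos. This gives a morphism of topoi $\pi$ from $X_\proet/X_T$ to $|X_T|$,
whose Leray sequence
\begin{equation}\label{eq:leray}
H^i(|X_T|,R^j\pi_*\wh\O)\Rightarrow H^{i+j}(X_T,\wh\O)
\end{equation}
is $\wh\O(T)$-linear and functorial in $T$. Following \cite{Heuer}, we define
$E(f)$ to be its sheafification on $S_\proet$. This is a first quadrant
spectral sequence of $\wh\O_S$-modules with abutment
$R^{i+j}f_{\proet*}\wh\O_X$. For $S=\Spa(C,\O_C)$ it is the absolute sequence
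\eqref{eq:absolute}.

\begin{Theorem}\label{t:main}
Assume that $S$ is reduced, or that all $R^if_*\Omega^j_{X|S}$ are locally
free.
\begin{enumerate}
\item The spectral sequence $E(f)$ is canonically of the form
\[
E_2^{ij}=\nu^*R^if_*\Omega^j_{X|S}\{-j\}\Rightarrow
(R^{i+j}f_{\proet*}\wh\Z_p)\otimes_{\wh\Z_p}\wh\O_S .
\]
For $f$ of pure relative dimension $d$, we have $E_2^{ij}=0$ unless
$0\leq i,j\leq d$.
\item Each $R^if_*\Omega^j_{X|S}$ is a vector bundle on $S_\an$, and the
abutment is a vector bundle on $S_\proet$.
\item The sequence degenerates at $E_2$.
\item Let $g$ be a smooth proper morphism of rigid spaces over a perfectoid
extension $K'$ of $K$. Any commutative square
\[
\begin{tikzcd}
Y\arrow[r,"g"]\arrow[d]&S'\arrow[d,"h"]\\
X\arrow[r,"f"]&S
\end{tikzcd}
\]
induces a morphism $h^*E(f)\to E(g)$, compatibly with composition of squares.
For a Cartesian square, this is an isomorphism.
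\end{enumerate}
\end{Theorem}

We first treat the Hodge bundles, then compute the left hand side of
\eqref{eq:leray}, and finally count ranks.

\begin{Theorem}\label{t:hodge}
Under the assumptions of Theorem~\ref{t:main}, the sheaves
$R^if_*\Omega^j_{X|S}$ are finite locally free, and they commute with
base-change to any rigid space over a complete extension of $K$. In particular,
the Hodge numbers of the fibres of $f$ are locally constant.
\end{Theorem}
\begin{proof}
We may assume that $S=\Spa(A,A^+)$ is a connected affinoid. Let
$F=\bigoplus_j\Omega^j_{X|S}$. By Theorems~\ref{t:inputs}.1 and~\ref{t:bc}.2,
it suffices to show that the $H^i(X,F)$ are projective when $A$ is reduced.

Take $(P^\bullet,d^\bullet)$ as in Theorem~\ref{t:bc}.1. For a maximal ideal
$\mathfrak m$ of $A$, let $r_i(\mathfrak m)$ be the rank of $d^i$ modulo
$\mathfrak m$, and choose $s\in S(C)$ over $\mathfrak m$. By
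Theorems~\ref{t:bc}.1, \ref{t:inputs}.4 and~\ref{t:pct}.1,
\begin{equation}\label{eq:count}
\sum_{i\geq0}\bigl(\rk P^i-r_i(\mathfrak m)-r_{i-1}(\mathfrak m)\bigr)
=\sum_{i,j}\dim_CH^i(X_s,\Omega^j_{X_s})=\sum_n\rk_{\Z_p}V^n .
\end{equation}
The right hand side is independent of $\mathfrak m$, and each $r_i$ is lower
semicontinuous for the Zariski topology. Hence $r_i$ is constant for
$i\geq-1$. As $A$ is reduced and Jacobson, the minors of $d^i$ of size $r_i+1$
vanish, while those of size $r_i$ generate the unit ideal. So $\coker d^i$ is
projective for $i\geq-1$. For $i\geq0$, the exact sequence
\[
0\to H^i(X,F)\to\coker d^{i-1}\to P^{i+1}\to\coker d^i\to0
\]
now shows that $H^i(X,F)$ is projective.
\end{proof}

For the next two statements, let $S=\Spa(A,A^+)$ be affinoid. Let
$T=\varprojlim T_\alpha\in S_\proet$ be affinoid perfectoid, with
$T_\alpha=\Spa(A_\alpha,A_\alpha^+)$ and $R:=\wh\O(T)$, and assume that
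$\varinjlim A_\alpha$ contains $\Q_p(\mu_{p^\infty})$. Such $T$ form a basis of
$S_\proet$. We write $\delta$ for the boundary map $H^0\to H^1$ of the
square-zero extension of pro-\'etale sheaves \cite[\S6]{Sch13}
\[
0\to\wh\O\{1\}\to\mathbb B^+_{\mathrm{dR}}/\xi^2\to\wh\O\to0.
\]
On an affinoid perfectoid object with Huber pair $(D,D^+)$, the middle term has
sections $W(D^{+\flat})[\frac1p]/\xi^2$, and $W(D^{+\flat})/\xi=D^+$
\cite[Lemma~6.3, Theorem~6.5]{Sch13}.

\begin{Lemma}\label{l:local}
Let $U=\Spa(B,B^+)$ be toric over $S$. Then $H^0(U_T,\wh\O)=B_R$, and the rule
$db_1\wedge\dots\wedge db_j\mapsto\delta(b_1)\cup\dots\cup\delta(b_j)$ for
$b_1,\dots,b_j\in B$ defines $B_R$-linear isomorphisms
\[
\Omega^j_{B|A}\hotimes_AR\xrightarrow{\ \sim\ }H^j(U_T,\wh\O)\{j\}.
\]
\end{Lemma}
Here $B_R\to H^0(U_T,\wh\O)$ is the continuous extension of the obvious map on
$B\otimes_AR$. So these isomorphisms do not depend on a chart, and they are
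compatible with pullback.
\begin{proof}
Fix a chart and a compatible system $\epsilon=(\zeta_{p^n})_n$ of primitive
roots of unity. Adjoining the $p$-power roots of $t_1,\dots,t_d$ gives a torsor
$U_\infty\to U_T$ under $\Gamma=\Z_p^d$, whose $k$-th generator $\gamma_k$
multiplies $t_k^{1/p^n}$ by $\zeta_{p^n}$. The object $U_\infty$ is affinoid
perfectoid with ring $B_\infty$. This is clear for the torus, and the general
case follows by \cite[Lemma~4.5(i)]{Sch13}. The \v Cech nerve consists of the
affinoid perfectoid objects $U_\infty\times\Gamma^n$, whose functions are the
continuous maps $\Gamma^n\to B_\infty$. Hence
$H^\bullet(U_T,\wh\O)=H^\bullet_\cts(\Gamma,B_\infty)$.

Using \eqref{eq:Binfty}, write $B_\infty=B_R\oplus N_1\oplus\dots\oplus N_d$,
where $N_k$ collects the summands for which $m_k$ is the first non-zero entry
of $m$. On each of these, $\gamma_k-1$ acts by a scalar $\zeta-1$ with
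$1\neq\zeta\in\mu_{p^\infty}$, and $|\zeta-1|\geq|p|$. So $\gamma_k-1$ has a
continuous inverse on $N_k$. As it acts by zero on cohomology,
$H^\bullet_\cts(\Gamma,N_k)=0$. The action on $B_R$ is trivial, so as graded
rings
\begin{equation}\label{eq:exterior}
H^\bullet(U_T,\wh\O)=H^\bullet_\cts(\Gamma,B_R)
={\textstyle\bigwedge^\bullet_{B_R}}B_R^d .
\end{equation}
In degree one, this sends a cocycle $c$ to the $B_R$-components of
$c(\gamma_1),\dots,c(\gamma_d)$.

For $b\in B_R$, the class $\delta(b)$ is represented by
$\gamma\mapsto\gamma\tilde b-\tilde b$, where
$\tilde b\in W(B_\infty^{+\flat})[\frac1p]/\xi^2$ is any lift. The identity
\[
\gamma(\tilde a\tilde b)-\tilde a\tilde b
=\gamma\tilde a\cdot(\gamma\tilde b-\tilde b)+(\gamma\tilde a-\tilde a)\cdot\tilde b
\]
shows that $\delta$ is a derivation. It kills $R$, because elements of $R$ lift
already over $T$. It is continuous: if $b\in B_R\cap B_\infty^+$, we can choose
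the lift in $W(B_\infty^{+\flat})$, and then the cocycle takes values in the
bounded set $B_\infty^+\xi$. Hence $\delta$ induces a $B_R$-linear map
$\Omega^1_{B|A}\otimes_BB_R\to B_R^d\{1\}$.

Lifting $t_k$ to $[t_k^\flat]$, we see that $dt_k/t_k$ is sent to
$[\epsilon]-1$ times the $k$-th basis vector. The element $[\epsilon]-1$
generates $R\{1\}$. Indeed, it is the product of $[\epsilon^{1/p}]-1$ with a
generator of $\ker\theta$ \cite[Example~3.16]{BMS}, and
$\theta([\epsilon^{1/p}]-1)=\zeta_p-1\in R^\times$. This proves the case $j=1$.
The general case follows from \eqref{eq:exterior} by taking exterior powers.
\end{proof}

Since toric opens form a basis of $X$, Lemma~\ref{l:local} defines a morphism
from the inverse image of $\Omega^j_{X|S}\{-j\}$ on $|X_T|$ to
$R^j\pi_*\wh\O$. On cohomology, this gives natural maps
\begin{equation}\label{eq:E2}
H^i(X,\Omega^j_{X|S})\otimes_AR\{-j\}\to H^i(|X_T|,R^j\pi_*\wh\O).
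\end{equation}

\begin{Proposition}\label{p:E2}
Under the assumptions of Theorem~\ref{t:main}, the maps \eqref{eq:E2} are
isomorphisms.
\end{Proposition}
\begin{proof}
We omit the twists. The sheaf $R^j\pi_*\wh\O$ is associated to the presheaf
$\mathcal H^j:=H^j(-,\wh\O)$. Let $U\subseteq X$ be toric. The preimages of the
rational subsets of the affinoids $U\times_ST_\alpha$ form a basis of $|U_T|$
that consists of quasi-compact opens and is stable under intersections. By
quasi-compactness, any finite cover within this basis comes from a rational
cover $\mathfrak W$ of a rational subset of some $U\times_ST_\alpha$. All
intersections of members of $\mathfrak W$ are toric over $T_\alpha$. By
Lemma~\ref{l:local} over the base $T_\alpha$, the augmented alternating \v Cech
complex of $\mathcal H^j$ is obtained from that of $\Omega^j$ on $\mathfrak W$
by applying $-\hotimes_{A_\alpha}R$. It is therefore exact, by Tate's
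acyclicity theorem and Proposition~\ref{p:exact}.

It follows that $\mathcal H^j$ agrees with $R^j\pi_*\wh\O$ on this basis. By
Cartan's criterion \cite[Tag~01EW]{Stacks}, it also follows that
$R^j\pi_*\wh\O$ has no higher cohomology on $|U_T|$. So we may compute the
target of \eqref{eq:E2} using the pullback of a toric cover of $X$. By
Lemma~\ref{l:local}, the result is $H^i(\check C^\bullet_R)$, where
$\check C^\bullet$ is the \v Cech complex of $\Omega^j_{X|S}$. Now apply
Theorems~\ref{t:hodge} and~\ref{t:bc}.2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The isomorphisms \eqref{eq:E2} are natural in $T$ and compatible with shrinking
$S$. They therefore glue to isomorphisms
$\nu^*R^if_*\Omega^j_{X|S}\{-j\}\cong E_2^{ij}$. Together with
Theorems~\ref{t:pct}.2 and~\ref{t:hodge}, this gives the form of $E(f)$ and
part~2. If $f$ has pure dimension $d$, then $\Omega^j_{X|S}=0$ for $j>d$. For
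$i>d$, the fibres $H^i(X_s,\Omega^j_{X_s})$ of the vector bundle
$R^if_*\Omega^j_{X|S}$ vanish, as $X_s$ has cohomological dimension at most $d$
\cite[Proposition~2.5.8]{dJvdP}. This completes part~1.

For part~3, we may assume that $S$ is a connected affinoid. It suffices to show
that \eqref{eq:leray} degenerates for every affinoid perfectoid $T$ over
$\wt S$. Let $R=\wh\O(T)$. By Proposition~\ref{p:E2} and
Theorem~\ref{t:pct}.3, the sequence reads
\[
H^i(X,\Omega^j_{X|S})\otimes_AR\{-j\}\Rightarrow V^{i+j}\otimes_{\Z_p}R .
\]
The modules on both sides are finite projective, and the total ranks agree by
\eqref{eq:count}. Let $\mathfrak p$ be a minimal prime of $R$. As $R$ is
reduced, $R_{\mathfrak p}$ is a field. Localising at $\mathfrak p$ thus gives a
spectral sequence of vector spaces whose $E_2$-page and abutment have the same
finite total dimension, so all its differentials vanish. Again because $R$ is
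reduced, a projective $R$-module embeds into the product of its localisations
at minimal primes. By induction on $r$, we conclude that $d_r=0$ for all
$r\geq2$.

For part~4, let $T\in S_\proet$ and $T':=T\times_SS'\in S'_\proet$. The
morphism $Y_{T'}\to X_T$ is compatible with $\pi$ and with $\wh\O$, so it
induces a morphism of the Leray sequences \eqref{eq:leray}. This is natural in
$T$ and compatible with composition. Sheafification and adjunction give
$h^*E(f)\to E(g)$. Here $h^*E(f)$ is a spectral sequence by parts~2 and~3.

If $g$ also satisfies the assumptions of the theorem, then this morphism is
given on $E_2$ by the base-change map
$h^*R^if_*\Omega^j_{X|S}\to R^ig_*\Omega^j_{Y|S'}$. Indeed, \eqref{eq:E2} is
defined by $\delta$ and cup products, and both commute with pullback. If the
square is Cartesian, Theorem~\ref{t:hodge} shows that the base-change map is an
isomorphism of vector bundles, so that $g$ does satisfy the assumptions. Hence
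$h^*E(f)\to E(g)$ is an isomorphism on $E_2$, and therefore on all later pages
and on the filtered abutments.
\end{proof}

\begin{thebibliography}{dJvdP96}

\bibitem[AG20]{AG} A.~Abbes, M.~Gros.
Les suites spectrales de Hodge--Tate. arXiv:2003.04714.

\bibitem[BK17]{BK} O.~Ben-Bassat, K.~Kremnizer.
Non-Archimedean analytic geometry as relative algebraic geometry.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 26(1):49--126, 2017.

\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze.
Integral $p$-adic Hodge theory.
\emph{Publ. Math. IH\'ES}, 128:219--397, 2018.

\bibitem[BS22]{BS} B.~Bhatt, P.~Scholze.
Prisms and prismatic cohomology.
\emph{Ann. of Math. (2)}, 196(3):1135--1275, 2022.

\bibitem[CS17]{CS} A.~Caraiani, P.~Scholze.
On the generic part of the cohomology of compact unitary Shimura varieties.
\emph{Ann. of Math. (2)}, 186(3):649--766, 2017.

\bibitem[Day22]{Daylies} M.~Daylies.
Base change for coherent cohomology in Berkovich geometry. arXiv:2211.17001.

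\bibitem[Del68]{Deligne} P.~Deligne.
Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites
spectrales. \emph{Publ. Math. IH\'ES}, 35, 1968.

\bibitem[dJvdP96]{dJvdP} J.~de Jong, M.~van der Put.
\'Etale cohomology of rigid analytic spaces. \emph{Doc. Math.}, 1:1--56, 1996.

\bibitem[GK22]{GK} I.~Gaisin, T.~Koshikawa.
Relative $A_{\inf}$-cohomology. arXiv:2206.07983.

\bibitem[Heu22]{Moduli} B.~Heuer.
Moduli spaces in $p$-adic non-abelian Hodge theory. arXiv:2207.13819.

\bibitem[Heu24]{Heuer} B.~Heuer.
The relative Hodge--Tate spectral sequence for rigid analytic spaces.
arXiv:2402.00842.

\bibitem[Hub96]{Huber} R.~Huber.
\emph{\'Etale cohomology of rigid analytic varieties and adic spaces}.
Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Hyo86]{Hyodo} O.~Hyodo.
On the Hodge--Tate decomposition in the imperfect residue field case.
\emph{J. Reine Angew. Math.}, 365:97--113, 1986.

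\bibitem[Kie67]{Kiehl} R.~Kiehl.
Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen
Funktionentheorie. \emph{Invent. Math.}, 2:191--214, 1967.

\bibitem[KL15]{KL} K.~S.~Kedlaya, R.~Liu.
Relative $p$-adic Hodge theory: foundations. \emph{Ast\'erisque}, 371, 2015.

\bibitem[LRZ24]{LRZ} S.~Li, E.~Reinecke, B.~Zavyalov.
Relative Poincar\'e duality in nonarchimedean geometry. arXiv:2410.08200.

\bibitem[Sch12]{Sch12} P.~Scholze.
Perfectoid spaces. \emph{Publ. Math. IH\'ES}, 116:245--313, 2012.

\bibitem[Sch13a]{Sch13} P.~Scholze.
$p$-adic Hodge theory for rigid-analytic varieties.
\emph{Forum Math. Pi}, 1:e1, 2013. Corrigendum: 4:e6, 2016.

\bibitem[Sch13b]{Survey} P.~Scholze.
Perfectoid spaces: a survey. In \emph{Current developments in mathematics
2012}, pages 193--227. Int. Press, 2013.

\bibitem[Sta]{Stacks} The Stacks Project Authors. \emph{The Stacks project}.

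\bibitem[SW20]{SW} P.~Scholze, J.~Weinstein.
\emph{Berkeley lectures on $p$-adic geometry}.
Annals of Mathematics Studies 207, Princeton University Press, 2020.

\bibitem[Tem00]{Temkin} M.~Temkin.
On local properties of non-Archimedean analytic spaces.
\emph{Math. Ann.}, 318:585--607, 2000.

\end{thebibliography}
\end{document}
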